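\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cR}{\mathcal R}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{deff}[thm]{Definition}
\newtheorem*{main}{Main Theorem}
\numberwithin{equation}{section}

\begin{document}

\title[Oceans in any number of variables]{Oceans of hermitian forms in any number of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The ocean of Bestvina and Savin is a plane in Mendoza's spine attached to an indefinite anisotropic binary hermitian form. We construct an ocean for every nondegenerate hermitian form, in any number of variables. It lies in the well-rounded retract and projects homeomorphically onto the symmetric space of the form. In three or more variables it cannot in general be a subcomplex. For every nondegenerate integral form, isotropic or not, we also give an explicit contractible subcomplex on which the unitary group acts cocompactly.
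\end{abstract}
\maketitle

\section{Introduction}

An indefinite anisotropic integral binary quadratic form divides the regions around the trivalent tree of $\mathrm{SL}_2(\Z)$ into positive and negative ones. Conway \cite{Co} showed that the frontier is a periodic line, the river. Bestvina and Savin \cite{BS} found the analogue over an imaginary quadratic field. There the tree becomes Mendoza's spine \cite{Me} in $\mathbb H^3$, and the frontier is called the ocean. Their main theorem concerns a binary hermitian form $f$ which is integral, indefinite and anisotropic. It says that the nearest point projection maps the ocean homeomorphically onto the hyperbolic plane bounded by $f=0$, that the unitary group acts cocompactly, and that the cells project to a tiling. Parkkonen and Paulin \cite{PP} went on to binary Hamiltonian forms and $\mathbb H^5$. These forms are isotropic, and the homeomorphism is obtained after adding cones to the cusps where $f$ vanishes, so that the hypersurface leaves the spine. Other topographs for binary forms appear in \cite{MSW}.

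All these constructions rest on separation by signs. With three or more variables the symmetric space of $f$ has codimension greater than one and separates nothing. Moreover, over an imaginary quadratic field every indefinite form in three or more variables is isotropic. We show that oceans exist nonetheless.

Let $k$ be a number field or, more generally, a finite-dimensional division algebra over $\Q$. By a hermitian form we mean a hermitian $n\times n$ matrix $f$ over $k_\R=k\otimes\R$. This includes quadratic forms over totally real fields and hermitian forms over CM fields and totally definite quaternion algebras. Fix a lattice in $k^n$ and let $U(f)$ be the group of its $k$-linear automorphisms preserving $f$. The symmetric space $X_f$ of $f$ is a totally geodesic submanifold of the space $\Omega$ of positive definite forms. The part of the spine is played by the complex $W\subseteq\Omega$ of well-rounded forms of minimum $1$, studied by Ash \cite{As}. Precise definitions, including those of the trace $\Tr$ and of $N=\Tr 1$, are in Section \ref{s:spine}. If $k$ is $\Q$, an imaginary quadratic field or a definite quaternion algebra over $\Q$, then $\Tr$ is the real part of the usual trace and $N=n$.

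\begin{main}
Let $f$ be a nondegenerate hermitian form in $n\geq1$ variables, of any signature.
\begin{enumerate}
\item There is a closed $U(f)$-invariant set $C\subseteq W$, the ocean, such that the nearest point projection $C\to X_f$ is a homeomorphism. In particular, $C$ is homeomorphic to a Euclidean space.
\item If $f$ is integral, then $C/U(f)$ is compact if and only if $f$ is anisotropic. In that case $C$ has an invariant triangulation by semialgebraic simplices, each lying in a cell of $W$. Their projections tile $X_f$, with finitely many orbits of tiles.
\item If $f$ is integral, isotropic or not, then the closed cells of $W$ on which $\Tr|f^{-1}g|\leq N$ everywhere form a contractible subcomplex, the basin, and $U(f)$ acts on it cocompactly.
\end{enumerate}
\end{main}

The ocean depends on a small parameter, and different choices give isotopic oceans. For the forms treated in \cite{BS} and small parameter it is exactly the ocean of that paper. One would like $C$ to be a subcomplex of $W$ in general, as it is for those forms. This is false for every $n\geq3$, and an anisotropic counterexample is $x^2+y^2-3z^2$ (Proposition \ref{p:diag}). Thus the topological and the combinatorial roles of the binary ocean have to be divided between two objects, as in (1) and (3). The constant $N$ in (3) cannot be lowered in general. We also prove a version of (1) for every anisotropic reductive subgroup of $\GL_n(k)$ (Theorem \ref{t:red}).

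The construction uses two classical devices: Hermite's majorants (see \cite{Bo}) and the intersection of Ryshkov's polyhedron with a linear subspace (see \cite{BMS,Sc}). Each fiber of the projection to $X_f$ is an open cone in a linear subspace, and on it we minimize a slightly perturbed trace. The main point is that the minimizer is well-rounded. The proof of (3) is Morse theory on a polyhedron, in the spirit of the contractibility argument in \cite[Section 8]{BS}. The complex $W$ has been used to present full unit groups \cite{BCNS}, and other ways of finding generators of indefinite orthogonal groups are given in \cite{Mt,DH}. We know of no earlier ocean in more than two variables.

Sections 2 and 3 set up the spine and the projection. Section 4 proves (1) and (2), and Section 5 proves (3). In Sections 6 and 7 we look more closely at the cases $n=2$ and $n\geq3$. Section 8 treats other groups.

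\section{Forms and spine}\label{s:spine}

Identify $k_\R$ with a product of matrix algebras over the real numbers, the complex numbers and the quaternions, and let $*$ be the conjugate transpose. Let $V=k^n$ be the right vector space of columns, and put $V_\R=k_\R^n$ and $d=\dim_\Q V$. Let $E$ be the real vector space of matrices $b\in M_n(k_\R)$ with $b^*=b$, and write $b(u,v)=u^*bv$. The positive definite elements form the open cone $\Omega$. The group $\GL_n(k_\R)$ acts on $E$ by $\gamma\cdot b=(\gamma^{-1})^*b\gamma^{-1}$.

Eigenvalues and determinants of a matrix $B\in M_r(k_\R)$ refer to the real operator it defines on $k_\R^r$. Let $\delta$ be the least real dimension of a nonzero $k_\R$-module, and let $\Tr B$ be the trace of this operator divided by $\delta$. Then $\Tr(BB')=\Tr(B'B)$, also for rectangular matrices, and the identity of $V$ has trace $N=d/\delta$. Eigenspaces are $k_\R$-modules. Hence, if $B$ is diagonalizable with nonnegative eigenvalues, each of them is at most $\Tr B$. Put
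\[
b[v]=\Tr b(v,v),\qquad |a|=(\Tr a^*a)^{1/2}\qquad(v\in V_\R,\ a\in k_\R).
\]
The real quadratic form $b[\,\cdot\,]$ determines $b$.

Fix an order $A\subseteq k$ and a lattice $\Lambda\subseteq V$ of full rank with $\Lambda A=\Lambda$. Let $\Gamma$ be the stabilizer of $\Lambda$ in $\GL_n(k)$. We have
\begin{equation}\label{e:abs}
g[va]\leq|a|^2g[v]\quad(g\in\Omega),\qquad\quad |a|\geq1\quad(0\neq a\in A).
\end{equation}
The first inequality holds because the eigenvalues of $aa^*$ are at most $|a|^2$. The second holds because $\det a$ is a nonzero integer, so that $a^*a$ has an eigenvalue at least $1$.

In order to include Mendoza's spine for every class number, we allow a \emph{weight}: a bounded $\Gamma$-invariant function $\omega:\Lambda\setminus\{0\}\to[1,\infty)$. The standard choice is $\omega=1$. The \emph{minimum} $m(g)=\min_{v\neq0}\omega(v)g[v]$ is a continuous function on $\Omega$, and Ryshkov's polyhedron is the closed convex set
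\[
\cR=\{g\in E:\ \omega(v)g[v]\geq1\text{ for all }v\in\Lambda\setminus\{0\}\}.
\]
By Minkowski's convex body theorem, $\cR\subseteq\Omega$ and there is $c_0>0$ with $\det g\geq c_0$ on $\cR$. On a compact subset of $\Omega$ all but finitely many of the defining inequalities are strict. So $\cR$ is locally a polyhedron, and its faces form a locally finite family.

For $g\in\cR$ let $S(g)=\{v\in\Lambda\setminus\{0\}:\omega(v)g[v]=1\}$ be the set of \emph{minimal vectors}. It is empty in the interior of $\cR$. The smallest face containing $g$ is $\{g'\in\cR:S(g')\supseteq S(g)\}$. We call $g$ \emph{well-rounded} if $S(g)$ spans $V$ over $k$. In that case the face is bounded, by \eqref{e:abs}. Otherwise there is a nonzero $\xi\in V_\R$ with $\xi^*v=0$ for all $v\in S(g)$, and the face contains the ray $g+t\xi\xi^*$, $t\geq0$, on which $\det$ is unbounded. Thus the set $W$ of well-rounded forms is the union of the compact faces of $\cR$. These faces are its \emph{cells}.

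\section{Majorants}

From now on $f\in E$ is invertible, and $U(f)$ is its stabilizer in $\Gamma$. We call $f$ \emph{integral} if $f(\Lambda,\Lambda)\subseteq A$, and \emph{anisotropic} if $f(v,v)\neq0$ for all nonzero $v\in V$. A form which is integral in the sense of \cite{BS} becomes integral in this sense after multiplication by a positive integer, and this does not change $U(f)$ or the ocean.

The space of majorants of $f$ is
\[
X_f=\{h\in\Omega:\ (h^{-1}f)^2=1\}.
\]
It is the symmetric space of the stabilizer of $f$ in $\GL_n(k_\R)$, and is diffeomorphic to a Euclidean space. For $h\in X_f$ the involution $J=h^{-1}f=f^{-1}h$ is self-adjoint with respect to $h$, and $\det h=|\det f|$. Define the linear subspace
\[
E_h=\{b\in E:\ h^{-1}b\text{ commutes with }J\}.
\]
It contains $h$ and $f$. We give $\Omega$ the usual invariant Riemannian metric
\[
\langle b,b'\rangle_h=\Tr(h^{-1}bh^{-1}b'),\qquad \|b\|_h=\langle b,b\rangle_h^{1/2}.
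\]

For $g\in\Omega$ the operator $f^{-1}g$ is invertible and self-adjoint with respect to $g$. Write $f^{-1}g=JG$, where $J$ is its sign and $G=|f^{-1}g|$ is its absolute value, and put
\[
\pi(g)=gG^{-1}=fJ,\qquad \psi(g)=\Tr G .
\]
Then $h=\pi(g)$ lies in $X_f$, with $h^{-1}f=J$ and $h^{-1}g=G$. Both maps are continuous, $\pi$ is $U(f)$-equivariant and $\psi$ is $U(f)$-invariant.

\begin{lemma}\label{l:proj}
The map $\pi:\Omega\to X_f$ is the nearest point projection, and $\pi^{-1}(h)=\Omega\cap E_h$. Moreover
\[
\psi(g)=\min_{h\in X_f}\Tr(h^{-1}g),
\]
so that $\psi$ is concave.
\end{lemma}

\begin{proof}
The set $X_f$ is the fixed set of the isometric involution $g\mapsto fg^{-1}f$. This involution sends $g$ to $gG^{-2}$, and $\pi(g)$ is the midpoint of the geodesic between these two points. For $h\in X_f$ we have
\[
2\dist(g,h)=\dist(g,h)+\dist(h,gG^{-2})\geq\dist(g,gG^{-2}),
\]
with equality only at the midpoint. This proves the first statement.

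Since $J$ and $G$ commute, $g\in E_{\pi(g)}$. Conversely, if $g\in\Omega\cap E_h$, then $f^{-1}g$ is the product of the commuting operators $h^{-1}f$ and $h^{-1}g$. These are therefore its sign and its absolute value, and $\pi(g)=h$.

Finally, the forms $g_\pm=g(1\pm J)/2$ are positive semidefinite, and so are $h^{-1}\mp f^{-1}$ for every $h\in X_f$. Hence
\[
\Tr(h^{-1}g)\geq\Tr(f^{-1}g_+)-\Tr(f^{-1}g_-)=\Tr(f^{-1}gJ)=\Tr G,
\]
with equality for $h=\pi(g)$.
\end{proof}

For $R>0$ put $\cR_R=\{g\in\cR:\psi(g)\leq R\}$.

\begin{lemma}\label{l:compact}
The determinant is bounded on $\cR_R$. If $f$ is integral, then $\cR_R/U(f)$ is compact.
\end{lemma}

\begin{proof}
Let $g\in\cR_R$ and $h=\pi(g)$. The eigenvalues of $G$ are at most $R$, and their product is $\det g/|\det f|$. So $\det g\leq R^d|\det f|$, and every eigenvalue is at least $c_0R^{1-d}/|\det f|$. Since $f(u,v)=h(u,Jv)$, the Cauchy--Schwarz inequality gives
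\begin{equation}\label{e:bound}
|\Tr f(u,v)|\leq c_0^{-1}R^{d-1}|\det f|\;g[u]^{1/2}g[v]^{1/2}.
\end{equation}

The form $g[\,\cdot\,]$ has bounded determinant and is bounded below on $\Lambda\setminus\{0\}$. By Mahler's criterion, $\Lambda$ has a $\Z$-basis in which its Gram matrix belongs to a fixed compact set of positive definite matrices. In this basis the Gram matrix of $\Tr f$ has entries in $\delta^{-1}\Z$, bounded by \eqref{e:bound}. The elements of a fixed $\Z$-basis of $A$ act by integral matrices, bounded by \eqref{e:abs}. Only finitely many such collections of matrices exist, and two bases of $\Lambda$ giving the same collection differ by an element of $U(f)$. So the closed set $\cR_R$ is covered by the $U(f)$-translates of finitely many compact sets.
\end{proof}

\section{Ocean}\label{s:ocean}

For $h\in X_f$ and $0<\eps\leq1/4$ consider the convex function
\begin{equation}\label{e:phi}
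\phi_{h,\eps}(b)=\Tr(h^{-1}b)+\eps\Tr(f^{-1}b)+\eps^2\|b\|_h
\end{equation}
on $E_h$. The ocean will consist of the minimizers of these functions on the sets $\cR\cap E_h$. The third term makes the minimizer unique, and the second deals with isotropic vectors. We prove parts (1) and (2) of the Main Theorem in eight steps.

\medskip
{\it Claim 1.} The function $\phi_{h,\eps}$ attains its minimum on $\cR\cap E_h$ at a unique point $s(h,\eps)$. This point satisfies $m(s(h,\eps))=1$ and $\Tr(h^{-1}s(h,\eps))\leq2N/m(h)$.

For $g\in\Omega\cap E_h$, both $|\Tr(f^{-1}g)|$ and $\|g\|_h$ are at most $\Tr(h^{-1}g)$. Hence
\[
\tfrac34\Tr(h^{-1}g)\leq\phi_{h,\eps}(g)\leq\tfrac32\Tr(h^{-1}g).
\]
The set $\cR\cap E_h$ is closed and contains $h/m(h)$. So a minimizer exists and satisfies the stated bound. It has minimum $1$ because $\phi_{h,\eps}$ is positive and homogeneous of degree one. Two minimizers give equality in the triangle inequality for the Euclidean norm $\|\cdot\|_h$. They are therefore proportional, and hence equal.\qed

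\medskip
{\it Claim 2.} The map $s$ is continuous and $U(f)$-equivariant.

Equivariance follows from uniqueness. Let $(h_j,\eps_j)\to(h,\eps)$ with $\eps>0$, and put $g=s(h,\eps)$. Write $h_j=\gamma_j\cdot h$, where the $\gamma_j\in\GL_n(k_\R)$ preserve $f$ and tend to $1$. The forms $(\gamma_j\cdot g)/m(\gamma_j\cdot g)$ lie in $\cR\cap E_{h_j}$ and tend to $g$. By Claim 1 the sequence $s(h_j,\eps_j)$ is bounded. Each of its limit points $g'$ lies in $\cR\cap E_h$ and satisfies $\phi_{h,\eps}(g')\leq\phi_{h,\eps}(g)$. Thus $g'=g$.\qed

\medskip
{\it Claim 3.} Let $g=s(h,\eps)$, and let $w\in V_\R$ satisfy $f(v,w)=0$ for all $v\in S(g)$. Then
\begin{equation}\label{e:key}
\bigl|f[w]+\eps h[w]\bigr|\leq\eps^2h[w].
\end{equation}

Consider the hermitian form
\[
z=fww^*h+hww^*f .
\]
With $P=ww^*h$ we have $h^{-1}z=JP+PJ$, which commutes with $J$. So $z\in E_h$. For $v\in S(g)$,
\[
z(v,v)=f(v,w)h(w,v)+h(v,w)f(w,v)=0 .
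\]
Since $\cR$ is locally a polyhedron, $g+tz\in\cR\cap E_h$ for all small $t$ of either sign. Hence the derivative of $\phi_{h,\eps}$ at $g$ in the direction $z$ vanishes. Now
\[
\Tr(h^{-1}z)=2\Tr(JP)=2f[w],\qquad \Tr(f^{-1}z)=2\Tr P=2h[w].
\]
As $G=h^{-1}g$ commutes with $J$, the derivative of the norm is
\[
\frac{\Tr\bigl(G(JP+PJ)\bigr)}{\|g\|_h}=\frac{2\Tr h(w,GJw)}{\|g\|_h}.
\]
The operator norm of $GJ$ with respect to $h$ is at most $\|g\|_h$, so this derivative is at most $2h[w]$ in absolute value. This gives \eqref{e:key}.\qed

\medskip
{\it Claim 4.} For every compact $K\subseteq X_f$ there is $\eps_K>0$ such that $s(h,\eps)\in W$ whenever $h\in K$ and $\eps\leq\eps_K$.

By Claim 1, the forms $s(h,\eps)$ with $h\in K$ and $0<\eps\leq1/4$ lie in a compact subset of $\cR$. Their minimal vectors therefore belong to a finite set. Let $L_1,\dots,L_r$ be the proper $k$-subspaces of $V$ spanned by subsets of this set. For each $i$ choose a nonzero $w_i\in V_\R$ with $f(L_i,w_i)=0$. These vectors depend on neither $h$ nor $\eps$. Choose $\eps_K\leq1/4$ such that
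\[
2\eps_Kh[w_i]<|f[w_i]|\qquad\text{for all $h\in K$ and all $i$ with $f[w_i]\neq0$.}
\]
For $h\in K$ and $\eps\leq\eps_K$ we then have $|f[w_i]+\eps h[w_i]|\geq\eps h[w_i]$, whether or not $f[w_i]$ vanishes. So \eqref{e:key} fails for every $w_i$, and the minimal vectors of $s(h,\eps)$ span none of the $L_i$. Hence they span $V$.\qed

\medskip
{\it Claim 5.} There is a continuous $U(f)$-invariant function $e:X_f\to(0,1/4]$ such that $s(h,\eps)\in W$ whenever $\eps<e(h)$.

Let $e(h)$ be the infimum of $1/4$ and of the numbers $\dist(h,h')+\eps'$, taken over all pairs with $s(h',\eps')\notin W$. This function is invariant and $1$-Lipschitz. It is positive by Claim 4, applied to the closed unit ball around $h$.\qed

\begin{deff}
Let $\eps$ be a continuous $U(f)$-invariant function on $X_f$ with $0<\eps<e$, for instance $e/2$. The ocean of $f$ with parameter $\eps$ is
\[
C=\{s(h,\eps(h)):\ h\in X_f\}\subseteq W .
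\]
\end{deff}

{\it Claim 6.} The set $C$ is closed and invariant, and $\pi:C\to X_f$ is a homeomorphism. Any two parameters give equivariantly isotopic oceans.

By Claim 2 and Lemma \ref{l:proj}, the map $h\mapsto s(h,\eps(h))$ is a continuous equivariant section of $\pi$. The image of a continuous section is closed, and $\pi$ restricts on it to the inverse of the section. Linear interpolation between two parameters gives a continuous family of such sections with values in $W$.\qed

\medskip
{\it Claim 7.} If $f$ is integral, then $C/U(f)$ is compact if and only if $f$ is anisotropic.

Let $h\in X_f$, and write $v=v_++v_-$ with $Jv_\pm=\pm v_\pm$. Then $f(v,v)=h(v_+,v_+)-h(v_-,v_-)$, so $|f(v,v)|\leq h[v_+]+h[v_-]=h[v]$. If $f$ is anisotropic, \eqref{e:abs} now gives $m(h)\geq1$. By Claim 1, $C\subseteq\cR_{2N}$, and Lemma \ref{l:compact} applies.

Suppose instead that $f(v,v)=0$ for a nonzero $v\in\Lambda$. Choose an isotropic $v'\in V$ with $f(v,v')=1$. Let $\gamma_t$ multiply $v$ by $t$, multiply $v'$ by $t^{-1}$, and fix their orthogonal complement. Then $\gamma_t$ preserves $f$, and $m(\gamma_t\cdot h)\to0$ as $t\to\infty$. Since $m$ is positive, continuous and invariant, $X_f/U(f)$ is not compact.\qed

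\medskip
In the anisotropic case, \eqref{e:bound} with $R=2N$ bounds the values of $f$ on the minimal vectors along the ocean in terms of $\det f$. Also $e$ is bounded below, and we take $\eps$ to be a constant.

\medskip
{\it Claim 8.} If $f$ is integral and anisotropic, then $C$ has an invariant triangulation by semialgebraic simplices, each lying in a cell of $W$.

Let $\sigma$ be a cell, and let $\Sigma$ be the finite set of all minimal vectors of its points. A local minimum of a convex function is a global one. So $g\in\sigma$ lies in $C$ exactly when it minimizes $\phi_{\pi(g),\eps}$ on
\[
\{b\in E_{\pi(g)}:\ \omega(v)b[v]\geq1\text{ for }v\in\Sigma\}.
\]
The map $\pi$ is semialgebraic by Lemma \ref{l:proj}. By the Tarski--Seidenberg theorem, $C\cap\sigma$ is semialgebraic.

After two barycentric subdivisions, $W/U(f)$ is a simplicial complex and each simplex of $W$ maps isomorphically onto its image (see \cite[Chapter III]{Br}). The image of $C$ is a compact semialgebraic subset of a finite subcomplex. A compact semialgebraic set has a semialgebraic triangulation compatible with any finite family of semialgebraic subsets \cite[Theorem 9.2.1]{BCR}. Triangulate the image of $C$ compatibly with its intersections with the simplices, and lift the result to $C$.\qed

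\medskip
This triangulation has finitely many orbits of simplices, and $\pi$ carries it to a tiling of $X_f$. Parts (1) and (2) are proved.

\section{Basin}

In this section $f$ is integral, and may be isotropic. We regard $\psi$ as a height function. Let $W_R$ be the union of the faces of $\cR$ which are contained in $\cR_R$. These faces are compact, since $\det$ is bounded on them. So $W_R$ is a subcomplex of $W$, and by Lemma \ref{l:compact} it has finitely many $U(f)$-orbits of cells. The basin is $W_N$, and part (3) of the Main Theorem is contained in the following.

\begin{thm}\label{t:basin}
The complex $W_R$ is contractible for every $R\geq N$.
\end{thm}

The arithmetic input is a bound on the critical values of $\psi$ which does not depend on $f$.

\begin{lemma}\label{l:crit}
Let $g\in\cR$ and $h=\pi(g)$. If $g$ minimizes the linear function $b\mapsto\Tr(h^{-1}b)$ on $\cR$, then $\psi(g)\leq N$.
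\end{lemma}

\begin{proof}
By Farkas' lemma there are $c_v\geq0$ with
\[
h^{-1}=\sum_{v\in S(g)}c_v\,\omega(v)\,vv^* .
\]
Pairing with $g$ and with $h$ gives
\begin{equation}\label{e:sums}
\psi(g)=\sum c_v,\qquad N=\sum c_v\,\omega(v)h[v].
\end{equation}
Fix $u\in S(g)$ and put $a_v=f(v,u)\in A$. From $J=h^{-1}f$ and $h=fh^{-1}f$ we get
\[
Ju=\sum c_v\,\omega(v)\,va_v,\qquad h[u]=\sum c_v\,\omega(v)\,|a_v|^2 .
\]
Because $g\in E_h$, the involution $J$ is an isometry of $g$. We apply the triangle inequality for $g$, together with \eqref{e:abs} and the bound $g[v]\leq1$ on $S(g)$:
\[
\omega(u)^{-1/2}=g[Ju]^{1/2}\leq\sum c_v\,\omega(v)\,|a_v|\leq\sum c_v\,\omega(v)\,|a_v|^2=h[u].
\]
Thus $\omega(u)h[u]\geq1$ for every $u\in S(g)$, and \eqref{e:sums} gives $\psi(g)\leq N$.
\end{proof}

\begin{lemma}\label{l:descent}
If $R>N$, then $\cR_R$ is nonempty and has trivial homotopy groups.
\end{lemma}

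\begin{proof}
For $g\in\cR$ and $h=\pi(g)$, let $\Theta(g)$ be the point of $\cR$ nearest to $g-h$ in the norm $\|\cdot\|_h$. The map $\Theta:\cR\to\cR$ is continuous and equivariant, and
\[
\langle\Theta(g)-g+h,\ b-\Theta(g)\rangle_h\geq0\qquad(b\in\cR).
\]
Note that $\langle h,b\rangle_h=\Tr(h^{-1}b)$. Taking $b=g$ and using Lemma \ref{l:proj}, we find that $g_t=(1-t)g+t\Theta(g)$ satisfies
\[
\psi(g_t)\leq\Tr(h^{-1}g_t)\leq\psi(g)-t\|g-\Theta(g)\|_h^2\qquad(0\leq t\leq1).
\]
So $\Theta$ preserves $\cR_R$, and its restriction is homotopic to the identity within $\cR_R$. If $\Theta(g)=g$, then the first inequality of this proof is the hypothesis of Lemma \ref{l:crit}. Hence $\psi(\Theta(g))<\psi(g)$ whenever $\psi(g)>N$.

Let $R'>R$. By Lemma \ref{l:compact}, the difference $\psi-\psi\circ\Theta$ has a positive lower bound on $\{g\in\cR:R\leq\psi(g)\leq R'\}$. Therefore some power $\Theta^j$ maps $\cR_{R'}$ into $\cR_R$. In particular $\cR_R$ is nonempty. A sphere in $\cR_R$ bounds a ball in the convex set $\cR$, and this ball lies in some $\cR_{R'}$. Applying $\Theta^j$ shows that the sphere is null-homotopic in $\cR_R$.
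\end{proof}

\begin{proof}[Proof of Theorem \ref{t:basin}]
We first retract $\cR_R$ onto $W_R$. Let $\sigma$ be a face of $\cR$, possibly $\cR$ itself, which is not contained in $\cR_R$. Choose $g_0$ in its relative interior with $\psi(g_0)>R$. Let $g\in\sigma\cap\cR_R$, and follow the ray from $g_0$ through $g$. Beyond $g$, as long as the ray stays in $\sigma$, the concave function $\psi$ is bounded above by a strictly decreasing affine function whose value at $g$ is $\psi(g)$. Since $\psi$ is positive, the ray must leave $\sigma$. Pushing $g$ to the point of exit is a strong deformation retraction of $\sigma\cap\cR_R$ onto $\partial\sigma\cap\cR_R$. Doing this for all such faces, in order of decreasing dimension, gives a deformation retraction of $\cR_R$ onto $W_R$.

By Lemma \ref{l:descent} and Whitehead's theorem, $W_R$ is contractible for $R>N$. Since $W_{N+1}$ has finitely many orbits of cells, $W_N=W_R$ for $R$ slightly larger than $N$.
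\end{proof}

The cells of the basin have finite stabilizers. A presentation of $U(f)$ can therefore be read off from its $2$-skeleton by the method of \cite{Bn}.

\section{Hermitian forms, case $n=2$}

In this section and the next, $k$ is $\Q$, an imaginary quadratic field, or a definite quaternion algebra over $\Q$. For binary forms the ocean is described by signs alone.

\begin{prop}\label{p:binary}
Let $f$ be binary and indefinite. For every sufficiently small parameter, $C$ is the subcomplex
\[
O=\{g\in\cR:\ f[u]>0\geq f[v]\text{ for some }u,v\in S(g)\}.
\]
\end{prop}

\begin{proof}
The vectors $u$ and $v$ are not proportional, so $O$ is a subcomplex of $W$. Here $E_h=\R h+\R f$, and
\[
\phi_{h,\eps}(ah+bf)=2a+2\eps b+\eps^2\sqrt{2a^2+2b^2}\qquad(a,b\in\R).
\]
At every nonzero point, the derivatives in the directions $-f$ and $f-2\eps h$ are at most $-2\eps+2\eps^2<0$. So both directions lead out of $\cR$ at $g=s(h,\eps)$. It follows that there are $u,v\in S(g)$ with $f[u]>0$ and $f[v]<2\eps h[v]$. Over a compact subset of $X_f$ only finitely many $v$ occur, so for small $\eps$ the last inequality forces $f[v]\leq0$. The argument of Claim 5, with $O$ in place of $W$, shows that $C\subseteq O$ for all parameters below some positive continuous invariant function.

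It remains to see that $O$ meets each $E_h$ at most once. Let $g,g'\in O\cap E_h$ and $g'-g=ah+bf$. Then $a+bt\geq0$ for $t=f[v]/h[v]$ and every $v\in S(g)$. Both a positive and a nonpositive value of $t$ occur, so $a\geq0$. By symmetry $a=0$. The positive value of $t$ then gives $b\geq0$, and by symmetry $b=0$.
\end{proof}

Now let $A$ be the ring of integers of an imaginary quadratic field, and let $\Lambda=A^2$. The space $\Omega$ is a Riemannian product of a line and a rescaled $\mathbb H^3$, and $\pi$ induces the nearest point projection in $\mathbb H^3$. Let $I_v$ be the ideal generated by the coordinates of $v$. For $\det g=1$, Mendoza's distance from $g$ to the cusp $vk$ is a constant multiple of $g[v]/\Nm(I_v)$. Choose $c$ such that every ideal class contains an integral ideal of norm at most $c$, and put
\[
\omega(v)=\max\{1,\ c/\Nm(I_v)\}.
\]
The least value of $\omega(v)g[v]$ on a given line is $c\,g[v]/\Nm(I_v)$. So $g$ is well-rounded exactly when it has at least two nearest cusps, and $W$ is identified with Mendoza's spine.

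For anisotropic $f$, the complex $O$ consists of the points lying in both a positive and a negative region. Being a plane, it is the union of its $2$-cells, so it is the ocean of \cite{BS}. Since $\pi(ah+bf)=h$, the map $\pi$ is, up to scaling, the linear projection along $f$. It therefore takes cells to convex hyperbolic polygons, and we recover the whole main theorem of \cite{BS}. For isotropic $f$, and likewise for Hamiltonian forms, the regions where $f$ vanishes are counted as negative. The ocean then runs along their shores and stays in the spine, with no cones added.

\section{Hermitian forms, case $n\geq3$}

The next result shows that Proposition \ref{p:binary} has no analogue in more variables.

\begin{prop}\label{p:diag}
Let $\Lambda=A^n$ and $\omega=1$, and let $f$ be diagonal of signature $(p,q)$. Every contractible $U(f)$-invariant subcomplex of $W$ contains the identity matrix and has dimension at least $\delta n(n-1)/2$. If $n\geq3$, no $U(f)$-invariant subcomplex of $W$ is homeomorphic to $X_f$.
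\end{prop}

\begin{proof}
The group $U(f)$ contains the $2$-group of diagonal matrices with entries $\pm1$. By Smith theory \cite[Chapter III]{Br}, a finite $2$-group acting cellularly on a finite-dimensional contractible complex has a fixed point. Such a point $g$ is a diagonal matrix. Its entries are at least $1$ and $g[v]=\sum g_{ii}|v_i|^2$, so each minimal vector has only one nonzero coordinate. Since $g$ is well-rounded, it is the identity matrix. Near the identity, the smallest cell containing it is given by the equations $g_{ii}=1$, so this cell has dimension $\delta n(n-1)/2$. On the other hand $\dim X_f=\delta pq\leq\delta n^2/4$, which is smaller when $n\geq3$.
\end{proof}

For example, let $f=x^2+y^2-3z^2$ over $\Q$. This form is anisotropic. Its ocean is a plane in the $3$-dimensional complex $W$ on which $U(f)$ acts cocompactly, yet no invariant subcomplex of $W$ is a plane.

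If $f$ is diagonal with entries $\pm1$, then $\psi(1)=n=N$. By the proposition, $W_R$ is not contractible for any $R<N$. So the bound in Theorem \ref{t:basin} is sharp.

\section{Other arithmetic groups}

Let $k$ be arbitrary again. Let $H$ be the group of real points of a connected reductive $\Q$-subgroup of $\GL_n(k)$ which contains no nontrivial $\Q$-split torus. Examples are the identity components of the isometry groups of anisotropic quadratic, hermitian and skew-hermitian forms, for any involution of $k$. We use two standard facts. First, $H/(H\cap\Gamma)$ is compact \cite[\S8]{Bo}. Second, $H$ is closed under taking adjoints with respect to some $h_0\in\Omega$ \cite{Mo}.

The orbit $X_H=H\cdot h_0$ is the symmetric space of $H$. For $h\in X_H$ it equals $h\exp\mathfrak p_h$, where $\mathfrak p_h$ is the space of $h$-self-adjoint elements of the Lie algebra of $H$. There are no nontrivial rational characters, so $\Tr$ vanishes on $\mathfrak p_h$ and $\det$ is constant on $X_H$.

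For $g\in\Omega$, the function $h\mapsto\Tr(h^{-1}g)$ on $X_H$ is proper and strictly convex along geodesics, as in the work of Kempf and Ness \cite{KN}. Let $\pi(g)$ be the point where it is least. By Lemma \ref{l:proj} this agrees with the earlier definition when $X_H=X_f$. The map $\pi$ is continuous, and $\pi^{-1}(h)=\Omega\cap E_h$, where now $E_h$ is the orthogonal complement of $h\mathfrak p_h$ for $\langle\,,\rangle_h$. Note that $h\in E_h$.

\begin{thm}\label{t:red}
There is a closed $(H\cap\Gamma)$-invariant set $C\subseteq W$, with compact quotient, such that $\pi:C\to X_H$ is a homeomorphism.
\end{thm}

\begin{proof}
Omit the middle term of \eqref{e:phi}. Claims 1 and 2 hold with the same proofs, taking the $\gamma_j$ in $H$. It is enough to show that $s(h,\eps)\in W$ for all $h$ when $\eps$ is a small constant, since the argument of Claim 6 then applies.

Suppose not. By cocompactness there are $h_j\to h$ and $\eps_j\to0$ such that $g_j=s(h_j,\eps_j)$ is not well-rounded. As in Claim 4, we may assume that all the sets $S(g_j)$ lie in one proper $k$-subspace $L$. Since $g_j$ is a minimizer subject to finitely many active linear constraints, there are $B_j\in\mathfrak p_{h_j}$ and $c_{j,v}\geq0$ with
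\[
1+\eps_j^2\,\frac{h_j^{-1}g_j}{\|g_j\|_{h_j}}+B_j=\sum_{v\in S(g_j)}c_{j,v}\,vv^*h_j .
\]
The right side is positive semidefinite with respect to $h_j$, and its image lies in $L_\R$. The second term on the left tends to $0$ and $\Tr B_j=0$. So the right side has bounded trace, and is therefore bounded. Passing to a limit, we obtain $B\in\mathfrak p_h$ with $(1+B)V_\R\subseteq L_\R$.

Thus $B$ preserves $L_\R$ and acts as $-1$ on $V_\R/L_\R$. Having trace zero, it has positive trace on $L_\R$. Let $r=\dim_\Q L$, and let $x\in\bigwedge^r\Lambda$ be the wedge product of a $\Z$-basis of $L\cap\Lambda$. Then $e^{-tB}x\to0$ as $t\to\infty$. But the $(H\cap\Gamma)$-orbit of $x$ consists of nonzero lattice vectors and $H/(H\cap\Gamma)$ is compact, so the $H$-orbit of $x$ stays away from $0$. This is a contradiction.
\end{proof}

\end{document}
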